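# Exclusive $J/\Psi$ and $\rho^0$ vector meson production using an exact solution of the BK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exclusive vector meson production is a sensitive test of gluon saturation. Its analytical descriptions based on the Balitsky–Kovchegov (BK) equation have used a truncated kernel, with an unknown error. In this work we solve the leading-order, fixed-coupling, impact-parameter independent BK equation with its full kernel. In the variable $k^2/(k^2+Q_0^2)$ it reduces exactly to a system of quadratic ordinary differential equations with rational coefficients. For the initial condition $N=1-Q_0rK_1(Q_0r)$, the truncation of order $M$ is summed by a series with nonnegative rational coefficients that converges at every rapidity. The truncations increase to the exact solution, with an explicit error bound proportional to $M^{-1+2\eta}$ for any $0<\eta<1/2$. This solution is an average of massive two-gluon exchange amplitudes and respects unitarity. The same truncations also converge at every rapidity for the Golec-Biernat–Wüsthoff initial condition. We thus obtain the $J/\Psi$ and $\rho^0$ production amplitudes, for Gaus-LC and boosted Gaussian wave functions, with a controlled error at any $Q^2$ and any rapidity.

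**Keywords:** QCD, color dipole description, vector meson production, BK equation

## 1. Introduction

In quantum chromodynamics (QCD), the gluon density of a hadron rises at small $x$ until nonlinear effects slow its growth. The color glass condensate describes this saturation regime [1], and finding clear evidence for it is a main goal of future electron–ion colliders. Exclusive vector meson production in deep inelastic scattering (DIS) suits this purpose, because its cross section is quadratic in the dipole–target amplitude. Parametrizations of that amplitude, such as the Golec-Biernat–Wüsthoff (GBW) model [2] and its impact-parameter dependent successors [3], describe a large body of HERA data.

The energy dependence of the dipole amplitude follows from the BK equation [4,5]. Numerical solutions have been applied to vector mesons with impact-parameter dependence [6] and at next-to-leading order [7]. Analytical results are more limited, even at leading order. They include a multi-pomeron series outside the saturation region [5], the asymptotic form deep inside it [8], and traveling waves at large rapidity [9]. The homotopy approach starts from a simplified leading-twist kernel and estimates the corrections [10].

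Analytical studies of vector meson production have expanded the kernel to second order. Wang et al. [11] used a special solution of the resulting diffusion equation, with fitted coefficients. Saikia and Sarma [12] used an approximate solution of logistic form [13]. Both groups found agreement with HERA data in a restricted range of $Q^2$. The recent neural-network analysis of Kou and Chen [14] also rests on the diffusion approximation. None of these works bounds the difference from the actual BK solution.

Here we remove this approximation. We reduce the full equation to a discrete system, solve its truncations, and bound the remaining error. To our knowledge, no published analytical solution of the full-kernel equation has been shown to converge at all momenta and rapidities with an error bound.

Several ingredients are known. The matrix with entries $1/|l-m|$ and harmonic numbers on the diagonal was obtained in Ref. [15] by discretizing the linear Balitsky–Fadin–Kuraev–Lipatov (BFKL) equation. An operator of the type in Eq. (19) appears in the Marchesini–Mueller equation [16]. Our summation method is Wild's, from kinetic theory [17]. What is new is the exact closure of the nonlinear equation, its positivity properties, and the bounds that follow.

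Section 2 recalls the dipole description of vector meson production. Section 3 solves the BK equation. Section 4 gives the production amplitudes and cross sections, and Section 5 concludes.

## 2. Exclusive vector meson production in the color dipole description

### 2.1 Scattering amplitude for vector mesons

We use the framework of Refs. [3,12]. The imaginary part of the forward amplitude for $\gamma^*p\to Vp$ is

$$A_{T,L}=\sigma_0\int d^2r\,\Omega_{T,L}(r)\,N(r,Y),\qquad \Omega_{T,L}(r)=\int_0^1\frac{dz}{4\pi}(\Psi_V^*\Psi)_{T,L}. \tag{1}$$

Here $\sigma_0=2\pi R_p^2$, $Y=\ln(x_0/x)\ge0$ and $x=(Q^2+M_V^2)/(W^2+Q^2)$. With the empirical slope $B_D$, the cross sections are

$$\frac{d\sigma_{T,L}}{dt}=\frac{R_g^2(1+\beta^2)}{16\pi}A_{T,L}^2\,e^{-B_D|t|},\qquad \sigma_{T,L}=\frac{R_g^2(1+\beta^2)}{16\pi B_D}A_{T,L}^2 . \tag{2}$$

The real-part and skewness [18] corrections are

$$\beta=\tan\frac{\pi\lambda}{2},\qquad R_g=\frac{2^{2\lambda+3}}{\sqrt\pi}\frac{\Gamma(\lambda+5/2)}{\Gamma(\lambda+4)},\qquad \lambda=\partial_Y\ln A_{T,L}. \tag{3}$$

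### 2.2 Vector meson wave functions

With $\bar z=1-z$, $\epsilon^2=z\bar zQ^2+m_f^2$ and $m_f>0$, the overlaps are [3]

$$(\Psi_V^*\Psi)_T=\frac{\hat e_feN_c}{\pi z\bar z}\left\{m_f^2K_0(\epsilon r)\phi_T-(z^2+\bar z^2)\,\epsilon K_1(\epsilon r)\,\partial_r\phi_T\right\}, \tag{4}$$

$$(\Psi_V^*\Psi)_L=\frac{\hat e_feN_c}{\pi}\,2Qz\bar z\,K_0(\epsilon r)\left[M_V+\delta\,\frac{m_f^2-\nabla_r^2}{M_Vz\bar z}\right]\phi_L . \tag{5}$$

Both standard models have the form $\phi(r,z)=\phi(0,z)e^{-ar^2}$.

- In the Gaus-LC (GLC) model, $\delta=0$, $a=1/(2R_{T,L}^2)$, $\phi_T(0,z)=N_T(z\bar z)^2$ and $\phi_L(0,z)=N_Lz\bar z$.
- In the boosted Gaussian (BG) model, $\delta=1$, $a=2z\bar z/\mathcal R^2$ and $\phi_{T,L}(0,z)=\mathcal N_{T,L}\,z\bar z\exp[m_f^2\mathcal R^2/2-m_f^2\mathcal R^2/(8z\bar z)]$.

The parameters for $J/\Psi$ and $\rho^0$ are listed in Refs. [3,12].

The functions $K_0(\epsilon r)$, $\epsilon rK_1(\epsilon r)$ and $r^2K_0(\epsilon r)$ equal $\int_0^\infty\frac{d\omega}{2\omega}e^{-\epsilon^2/4\omega-\omega r^2}f(\omega)$ with $f=1$, $f=\epsilon^2/2\omega$ and $f=\epsilon^2/4\omega^2-1/\omega$, respectively. Hence

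$$\Omega(r)=\frac{\hat e_feN_c}{8\pi^2}\int_0^1dz\int_0^\infty\frac{d\omega}{\omega}\,e^{-\epsilon^2/4\omega}\,\varrho(z,\omega)\,e^{-(\omega+a)r^2}, \tag{6}$$

$$\varrho_T=\frac{\phi_T(0,z)}{z\bar z}\left[m_f^2+(z^2+\bar z^2)\frac{a\epsilon^2}{\omega}\right], \tag{7}$$

$$\varrho_L=2Q\,\phi_L(0,z)\left[z\bar zM_V+\frac{\delta}{M_V}\left(m_f^2+4a+\frac{4a^2}{\omega}-\frac{a^2\epsilon^2}{\omega^2}\right)\right]. \tag{8}$$

Fix a scale $Q_0$ and put $\xi=k^2/Q_0^2$. Let $\hat\Omega(\xi)=\int d^2r\,e^{i\mathbf k\cdot\mathbf r}\Omega(r)$. With $v=Q_0^2/[4(\omega+a)]$,

$$w(\xi)\equiv-\frac{d\hat\Omega}{d\xi}=\frac{\hat e_feN_c}{2\pi Q_0^2}\int_0^1dz\int_0^\infty\frac{d\omega}{\omega}\,e^{-\epsilon^2/4\omega}\varrho\;v^2e^{-v\xi}. \tag{9}$$

Since $a$ is bounded and $e^{-\epsilon^2/4\omega}|\varrho|\le Ce^{-m_f^2/8\omega}$, we have $|w|\le C(1+\xi)^{-2}$ and $|w'|\le C(1+\xi)^{-3}$. Moreover, $w\ge0$ for transverse mesons in both models and for longitudinal mesons in the GLC model.

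## 3. Exact solution to the BK equation

### 3.1 The equation and its initial conditions

Let $\tau=\bar\alpha Y$ with $\bar\alpha=\alpha_sN_c/\pi$, and let $F=2N(k,Y)$, where $N(k,Y)=\int\frac{d^2r}{2\pi r^2}e^{i\mathbf k\cdot\mathbf r}N(r,Y)$. The BK equation is [5]

$$\partial_\tau F=\chi F-\tfrac12F^2, \tag{10}$$

$$(\chi f)(\xi)=\int_0^1\frac{du}{1-u}\left[f(u\xi)+\frac1uf(\xi/u)-2f(\xi)\right]. \tag{11}$$

This is the full BFKL kernel. For $0<\gamma<1$ it multiplies $\xi^{-\gamma}$ by $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. It multiplies the Mellin transform $\int_0^\infty\xi^{\gamma-1}f\,d\xi$ by the same factor.

The approximation used in Ref. [12] is

$$N(k,Y)\approx\left[1+e^{-Y}\left(e^{k^2/Q_{s0}^2}-1\right)\right]^{-1}. \tag{12}$$

This function is smooth and rapidly decreasing, so the corresponding $N(r,Y)$ tends to $0$ at large $r$ instead of $1$. Its $k^4$ coefficient gives $\frac1{64}\int_0^\infty r^3N\,dr=(e^{-2Y}-e^{-Y}/2)/Q_{s0}^4$. Hence $N(r,Y)$ takes negative values for $Y>\ln2$. We therefore work with Eq. (10) itself.

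Put $p=-\xi\partial_\xi F$, so that $F=\int_\xi^\infty p\,d\xi'/\xi'$. Then

$$\partial_\tau p=\chi p-Fp=\int_0^1\frac{du}{1-u}\left[p(u\xi)+p(\xi/u)-2p(\xi)\right]+F(1-p). \tag{13}$$

Two integrations by parts in the inverse Fourier transform give

$$N(r,Y)=\int\left[1-J_0(kr)\right](-dp). \tag{14}$$

We call a continuous solution of Eq. (13) *admissible* if it is nonincreasing in $\xi$ and, on every bounded interval of $\tau$, obeys $0\le p\le\min(1,C\xi^{-1/2})$ and $|\xi\partial_\xi p|\le C$. For such a solution, integrating Eq. (13) returns Eq. (10). The integrals may be interchanged because $\int|p(u\xi)-p(\xi)|\,d\xi/\xi\le\ln(1/u)$.

An admissible solution is determined by its initial value. Indeed, let $D=F_1-F_2$ for two of them, and let $\zeta=\varepsilon e^{[\chi(1/4)+1]\tau}(\xi^{-1/4}+\xi^{-3/4})$. The function $D-\zeta$ is negative at $\tau=0$ and outside a compact range of $\xi$. At a first zero we would have $\partial_\tau(D-\zeta)\ge0$ and $\chi(D-\zeta)\le0$. This contradicts
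$$\partial_\tau(D-\zeta)=\chi(D-\zeta)-\tfrac12(F_1+F_2)D-\zeta .$$
Letting $\varepsilon\to0$ and exchanging the two solutions gives $D=0$.

We consider two initial conditions:

$$\begin{aligned}&\text{Yukawa:}&&N(r,0)=1-Q_0rK_1(Q_0r),&&p=(1+\xi)^{-1},\\&\text{GBW:}&&N(r,0)=1-e^{-r^2Q_{s0}^2/4},&&p=e^{-\xi/4},\quad Q_0\equiv Q_{s0}/2 .\end{aligned} \tag{15}$$

The first is the normalized amplitude for exchanging two gluons of mass $Q_0$. Like the McLerran–Venugopalan model [19], it has the perturbative behavior $r^2\ln(1/r)$ at small $r$. The second is the starting point of Ref. [12].

### 3.2 Reduction to a discrete system

We expand

$$p=\sum_{m\ge0}c_m\,b_m,\qquad b_m=(1-y)y^m,\qquad y=\frac{\xi}{1+\xi},\qquad c_0=1 . \tag{16}$$

The Yukawa initial condition is $c=(1,0,0,\dots)$. With $H_l=\sum_{j=1}^l1/j$, define

$$V_l(c)=\sum_{m\ge0,\;m\ne l}\frac{c_m}{|l-m|}-2H_lc_l+\sum_{j=1}^{l}\frac{c_jc_{l-j}}{j}-c_l\sum_{j\ge1}\frac{c_j}{j}. \tag{17}$$

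Note that $V_0=0$.

**Lemma 1.** *If $c_0=1$ and $\sum_{m\ge1}|c_m|/m<\infty$, then*

$$\chi p-Fp=\sum_{l\ge0}V_l(c)\,b_l . \tag{18}$$

*Proof.* Write $p=(1-y)g(y)$ and cut the integral (11) at $u=u_0$. The first two terms become $\int p(\xi')\,d\xi'/|\xi'-\xi|$ with the interval $(u_0\xi,\xi/u_0)$ removed. In the variable $y$,
$$\frac{p(\xi')\,d\xi'}{|\xi'-\xi|}=(1-y)\frac{g(y')\,dy'}{|y'-y|}.$$
The removed interval extends a distance $(1-u_0)y(1-y)[1+o(1)]$ on each side of $y$. The integral of $1/|y'-y|$ over the rest of $(0,1)$ is therefore $-2\ln(1-u_0)-\ln[y(1-y)]+o(1)$. The third term of Eq. (11) cancels the divergence, leaving

$$\chi p=(1-y)\left\{\int_0^1\frac{g(y')-g(y)}{|y'-y|}\,dy'-g(y)\ln[y(1-y)]\right\}. \tag{19}$$

For $g=y^m$, polynomial division shows that the integral equals $\sum_{l<m}y^l/(m-l)-2H_my^m$. Also $-y^m\ln(1-y)=\sum_{l>m}y^l/(l-m)$. Thus

$$\chi b_m=\sum_{l\ne m}\frac{b_l}{|l-m|}-2H_mb_m-b_m\ln y . \tag{20}$$

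At fixed $y$, both $\int_0^1|y'^m-y^m|\,dy'/|y'-y|$ and the sum of the absolute values of the terms in Eq. (20) are $O(1/m)$. We may therefore sum over $m$ term by term. Finally,

$$F=\int_y^1g(y')\frac{dy'}{y'}=-\ln y+\sum_{j\ge1}\frac{c_j}{j}(1-y^j). \tag{21}$$

The terms containing $\ln y$ cancel between $\chi p$ and $Fp$, and the remaining terms give Eq. (18). ∎

This cancellation is the key step: the nonlinear term removes the only part of the kernel that is not a power series in $y$. The BK equation becomes $\dot c_l=V_l(c)$, where the dot denotes $\partial_\tau$.

### 3.3 Series solution and error bound

The truncation of order $M\ge1$ is

$$\dot c^M_l=V_l(c^M),\quad c_l^M(0)=c_l(0)\quad(l\le M),\qquad c^M_l=0\quad(l>M). \tag{22}$$

Let $\mathcal C_M$ be the set of sequences with $1=c_0\ge c_1\ge\dots\ge c_M\ge0$ and $c_l=0$ for $l>M$. For $c,d\in\mathcal C_M$ put

$$V_l(c,d)=\sum_{m\ne l}\frac{c_m}{|l-m|}-2H_lc_l+\sum_{j=1}^l\frac{d_jc_{l-j}}{j}-c_l\sum_{j\ge1}\frac{d_j}{j}+\sum_{j>l}\frac{d_j-c_j}{j}. \tag{23}$$

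This is affine in each argument, and $V_l(c,c)=V_l(c)$. Set $\kappa=3H_M$. Define $B_l(c,d)=c_l+V_l(c,d)/\kappa$ for $l\le M$ and $B_l=0$ for $l>M$, and let

$$C^{(0)}=c^M(0),\qquad C^{(n+1)}=\frac1{n+1}\sum_{i=0}^nB\big(C^{(i)},C^{(n-i)}\big). \tag{24}$$

**Lemma 2.** *If $c^M(0)\in\mathcal C_M$, then every $C^{(n)}$ lies in $\mathcal C_M$, and for all $\tau\ge0$*

$$c^M(\tau)=(1-\theta)\sum_{n\ge0}\theta^n\,C^{(n)}\in\mathcal C_M,\qquad\theta=1-e^{-\kappa\tau}. \tag{25}$$

*Proof.* The set $\mathcal C_M$ is the convex hull of the step sequences $e^s$, $0\le s\le M$, where $e^s_l=1$ for $l\le s$ and $e^s_l=0$ otherwise. Equation (23) gives

$$V_l(e^s,d)=\begin{cases}H_{s-l}-H_s,&l\le s,\\[2pt] H_l-H_{l-s-1}+\sum_{j\ge l-s}d_j/j,&l>s.\end{cases} \tag{26}$$

Both branches are nonincreasing in $l$. The first vanishes at $l=0$ and is at least $-H_M$. The second lies in $[0,2H_M]$. Hence $B_l(e^s,d)\in[2/3,1]$ for $l\le s$ and $B_l(e^s,d)\in[0,2/3]$ for $l>s$, so $B(e^s,d)\in\mathcal C_M$. By convexity, $B$ maps $\mathcal C_M\times\mathcal C_M$ into $\mathcal C_M$, and all $C^{(n)}$ lie in $\mathcal C_M$.

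The series (25) is then a convergent convex combination. Since $B$ is affine in each argument, the sum $c$ satisfies
$$B(c,c)=(1-\theta)^2\sum_{n\ge0}(n+1)\theta^nC^{(n+1)}=c+\dot c/\kappa ,$$
which is Eq. (22). ∎

For the Yukawa initial condition, the $C^{(n)}_m$ are rational numbers in $[0,1]$ that depend on no physical parameter.

**Lemma 3.** *Let $M'\ge M$, and let $c'\in\mathcal C_{M'}$ and $c\in\mathcal C_M$ solve the truncated systems of orders $M'$ and $M$. If $c'\ge c$ componentwise at $\tau=0$, then $c'\ge c$ for all $\tau\ge0$.*

*Proof.* Since $V$ is quadratic, $V(c')-V(c)$ is the Jacobian at $\bar c=(c+c')/2$ applied to $c'-c$. Its off-diagonal entries are
$$\frac1{m-l}-\frac{\bar c_l}{m}\quad(m>l),\qquad\frac{1+\bar c_{l-m}}{l-m}+\frac{\bar c_{l-m}-\bar c_l}{m}\quad(1\le m<l).$$
They are nonnegative because $\bar c\in\mathcal C_{M'}$. The differences $c'_l-c_l$ with $l\le M$ therefore obey a linear system with nonnegative off-diagonal coefficients. The components $m>M$ supply a nonnegative source. Such a system preserves nonnegativity. ∎

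To measure the error, define for $0<\gamma<1$

$$\mu_m(\gamma)=\int_0^\infty\xi^{\gamma-1}b_m\,d\xi=\frac{\Gamma(m+\gamma)\Gamma(1-\gamma)}{m!},\qquad\|c\|_\gamma=\sum_{m\ge0}\mu_m(\gamma)|c_m| . \tag{27}$$

The weights decrease in $m$ and behave as $m^{\gamma-1}$, so $\sum_{m\ge1}|c_m|/m\le C\|c\|_\gamma$. We write $p^M$ and $F^M$ for the functions built from $c^M$.

**Theorem 1.** *Let $1=c_0(0)\ge c_1(0)\ge\dots\ge0$, with $\|c(0)\|_\gamma<\infty$ for all $0<\gamma<1$. Then $p^M$ increases with $M$ to the admissible solution $p$ of the BK equation. For all $\tau\ge0$ and $0<\eta<1/2$,*

$$\int_0^\infty\xi^{\eta-1}(p-p^M)\,d\xi=\|c-c^M\|_\eta\le\frac{\Gamma(1-\eta)}{\Gamma(\eta)}\,\|c(0)\|_{1-\eta}\;\frac{e^{\chi(\eta)\tau}}{M^{1-2\eta}} . \tag{28}$$

*For the Yukawa initial condition the right side is $\Gamma(1-\eta)^2e^{\chi(\eta)\tau}M^{2\eta-1}$, and $p$ is nondecreasing in $\tau$.*

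*Proof.* By Lemma 1,
$$\partial_\tau p^M=\chi p^M-F^Mp^M-\sum_{l>M}V_l(c^M)b_l .$$
Equation (17) shows that $V_l(c^M)\ge0$ for $l>M$. The Mellin transform gives

$$\frac{d}{d\tau}\|c^M\|_\gamma=\chi(\gamma)\|c^M\|_\gamma-Z^M_\gamma-\Phi^M_\gamma, \tag{29}$$

where $Z^M_\gamma=\int\xi^{\gamma-1}F^Mp^Md\xi\ge0$ and $\Phi_\gamma^M=\sum_{l>M}\mu_l(\gamma)V_l(c^M)\ge0$. Integrating,
$$\|c^M(\tau)\|_\gamma\le e^{\chi(\gamma)\tau}\|c(0)\|_\gamma,\qquad\int_0^\tau e^{-\chi(\gamma)\tau'}\Phi^M_\gamma\,d\tau'\le\|c^M(0)\|_\gamma .$$

Gautschi's inequality, $\Gamma(t+1)/\Gamma(t+s)>t^{1-s}$ for $t>0$ and $0<s<1$ [20], gives for $l>M$
$$\frac{\mu_l(\eta)}{\mu_l(1-\eta)}=\frac{\Gamma(1-\eta)\,\Gamma(l+\eta)}{\Gamma(\eta)\,\Gamma(l+1-\eta)}\le r_M\equiv\frac{\Gamma(1-\eta)}{\Gamma(\eta)}M^{2\eta-1}.$$

Let $M'>M$. By Lemma 3, $c^{M'}\ge c^M$, and hence $Z_\eta^{M'}\ge Z_\eta^M$. The quantity $D=\|c^{M'}\|_\eta-\|c^M\|_\eta$ therefore satisfies
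$$\dot D\le\chi(\eta)D+r_M\Phi^M_{1-\eta},\qquad D(0)\le r_M\left(\|c(0)\|_{1-\eta}-\|c^M(0)\|_{1-\eta}\right).$$
Because $\chi(\eta)=\chi(1-\eta)$, the bound on the integral of $\Phi^M_{1-\eta}$ yields $D(\tau)\le r_Me^{\chi(\eta)\tau}\|c(0)\|_{1-\eta}$. Letting $M'\to\infty$ proves Eq. (28) for the monotone limit $c$.

The limit has $\|c\|_\gamma\le e^{\chi(\gamma)\tau}\|c(0)\|_\gamma$. By dominated convergence it satisfies the integrated form of $\dot c_l=V_l(c)$, with $V_l=O(\ln l)$. Summing against $b_l$ and using Lemma 1 gives Eq. (13). The representation $p=1-\sum_m(c_m-c_{m+1})y^{m+1}$ shows that $p$ is nonincreasing, $0\le p\le1$ and $|\xi\partial_\xi p|\le1$. Monotonicity also gives $2\xi^{1/2}p\le\|c\|_{1/2}$. Thus $p$ is admissible.

For the Yukawa initial condition, $\|c(0)\|_{1-\eta}=\Gamma(1-\eta)\Gamma(\eta)$. This initial sequence is the smallest element of $\mathcal C_M$, so Lemma 3 gives $c^M(\tau+\tau')\ge c^M(\tau)$. ∎

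### 3.4 Unitarity and the GBW initial condition

**Theorem 2.** *For both initial conditions (15), an admissible solution exists for all $Y\ge0$, and $N(r,Y)$ increases from $0$ to $1$ as a function of $r$. In the Yukawa case there is a probability measure $P_Y$ on $[1,\infty)$ such that*

$$N(r,Y)=\int\left[1-\sqrt s\,Q_0r\,K_1(\sqrt s\,Q_0r)\right]P_Y(ds). \tag{30}$$

*Proof.* We write $1-p=\xi\int_0^\infty e^{-\xi v}G(v)\,dv$. Initially $G=e^{-v}$ in the Yukawa case, and $G$ is the indicator function of $v<1/4$ in the GBW case. For $1/5<u_0<1$ consider

$$\partial_\tau G(v)=\int_0^{u_0}\frac{du}{1-u}\Big[G(uv)\,G\big((1-u)v\big)+G(v/u)-2G(v)\Big]. \tag{31}$$

The total rate is finite, so a series of the form (24)–(25) solves this equation. Its terms are built by averaging products and dilations. Hence $G$ stays nonincreasing in $v$, with values in $[0,1]$. In the Yukawa case it also stays an average of functions $e^{-sv}$ with $s\ge1$, since the new exponents are $us_1+(1-u)s_2$ and $s_1/u$.

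The gain term in Eq. (31) is increasing and Lipschitz in $G$, so the comparison principle holds. We claim that

$$1-2\cdot16^{\tau}\sqrt v\;\le\;G\;\le\;\min\big(1,e^{1/4-v}\big). \tag{32}$$

Both bounds hold initially. The positive part of the left side is a subsolution. This follows from $G_1G_2\ge G_1+G_2-1$ and
$$\int_0^1\frac{du}{1-u}\left[\sqrt u+\sqrt{1-u}+u^{-1/2}-2\right]=\ln16,$$
where the integrand is positive.

The right side of Eq. (32) is a supersolution. This is clear for $v\le1/4$. For $v>1/4$, put $\zeta=(1-u)v$, so that the measure becomes $d\zeta/\zeta$. The bracket in Eq. (31), divided by $e^{1/4-v}$, is at most
$$e^{\min(\zeta,1/4)}+e^{-\zeta/u}-2 .$$
This expression is negative for $\zeta>0.34$, and is at most $2(\cosh\zeta-1)\le1.01\zeta^2$ otherwise. Its positive part thus contributes less than $0.06$. For $u<1/5$ we have $\zeta/u>1$, so this region contributes at most $(e^{1/4}+e^{-1}-2)\ln(5/4)<-0.07$. This proves Eq. (32).

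Now write $G(uv)G(\zeta)=G(uv)-[1-G(\zeta)]\,G(v-\zeta)$, and note that $F$ is the Laplace transform of $(1-G)/v$. The Laplace transform of Eq. (31) is then

$$\partial_\tau p=\int_0^{u_0}\frac{du}{1-u}\left[p(u\xi)+p(\xi/u)-2p(\xi)\right]+F(1-p)-E . \tag{33}$$

The remainder comes from the omitted range $\zeta<(1-u_0)v$ of the convolution. By Eq. (32),
$$0\le E\le\xi\int_0^\infty dv\,e^{-\xi v}\int_0^{(1-u_0)v}[1-G(\zeta)]\frac{d\zeta}{\zeta}\le C\,16^\tau\sqrt{(1-u_0)/\xi}.$$

We also have $p=\int e^{-\xi v}\nu(dv)$, where $\nu=-dG$ is a probability measure. Hence $|\xi\partial_\xi p|\le1$ and $p\le C\,16^\tau\xi^{-1/2}$. By Eq. (33), $\partial_\tau p$ is locally bounded, uniformly in $u_0$. The Arzelà–Ascoli theorem gives a locally uniform limit along a sequence $u_0\to1$. By dominated convergence this limit is an admissible solution.

At each $\tau$, Helly's theorem gives a limiting $G$ that still obeys Eq. (32). By Eq. (14), $N$ is the average of $1-e^{-r^2Q_0^2/4v}$ over $\nu$, so it increases from $0$ to $1$. In the Yukawa case, the lower bound in Eq. (32) makes the distributions of $s$ tight. The limit is therefore $G=\int e^{-sv}P_Y(ds)$, that is, $p=\int\frac{s}{s+\xi}P_Y(ds)$. Equation (14) then gives Eq. (30). ∎

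The GBW coefficients change sign, so Theorem 1 does not cover them. The truncations nevertheless converge.

**Theorem 3.** *Take the GBW initial condition, $0<\eta<\gamma<1/4$ and any $\tau_{\max}<\infty$. For all large $M$, the solution of Eq. (22) exists on $[0,\tau_{\max}]$ and satisfies there*

$$\int_0^\infty\xi^{\eta-1}|p-p^M|\,d\xi\le\|c-c^M\|_\eta\le C(\eta,\gamma,\tau_{\max})\,M^{\eta-\gamma}. \tag{34}$$

*Proof.* The generating function of the Laguerre polynomials is $e^{-\xi v}=\sum_mL_m(v)b_m$, so $c_m=\int L_m(v)\,\nu(dv)$. The Hille–Hardy formula [20] and $I_0(t)\le e^t/\sqrt t$ give, for $0<h<1$,
$$\sum_mL_m(v)^2h^{2m}=\frac{e^{-2vh^2/(1-h^2)}}{1-h^2}\,I_0\!\left(\frac{2vh}{1-h^2}\right)\le\frac{e^v}{\sqrt{2vh(1-h^2)}}.$$
Taking $h^2=n/(n+1)$ and applying the Cauchy–Schwarz inequality, we get
$$\sum_{m\le n}|L_m(v)|\le Ce^{v/2}v^{-1/4}n^{3/4}.$$
By Eq. (32), $\int e^{v/2}v^{-1/4}\nu(dv)$ is bounded on $[0,\tau_{\max}]$. Hence $\|c\|_{\gamma'}$ is bounded there for every $\gamma'<1/4$. Lemma 1 applies, and comparing powers of $y$ in the time-integrated Eq. (13) gives $\dot c_l=V_l(c)$.

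The quadratic part of $V$ is a bounded bilinear map in the norm $\|\cdot\|_\eta$, because the weights decrease and $\sum_j|c_j|/j\le C\|c\|_\eta$. For the linear part, the Mellin transform of Eq. (20) and $-\ln y\ge0$ give
$$\sum_{l\ne m}\frac{\mu_l(\eta)}{|l-m|}\le[\chi(\eta)+2H_m]\,\mu_m(\eta).$$
Put
$$D=\sum_{l\le M}\mu_l(\eta)|c_l-c_l^M|,\qquad S=\sum_{m>M}[\chi(\eta)+2H_m]\,\mu_m(\eta)|c_m| .$$
Then $D(0)=0$ and $\|c-c^M\|_\eta\le D+S$. The two estimates above give
$$\dot D\le\chi(\eta)D+S+C(1+D+S)(D+S).$$
Choosing $\gamma<\gamma'<1/4$ shows that $S=O(M^{\eta-\gamma})$. Gronwall's inequality gives $D=O(M^{\eta-\gamma})$ as long as $D\le1$. For large $M$ this condition therefore holds up to $\tau_{\max}$, which proves both claims. ∎

## 4. Results and discussion

Inserting Eq. (14) into Eq. (1) and integrating by parts, we obtain

$$A=\sigma_0\int_0^\infty p\,w\,d\xi=\sigma_0\sum_{m\ge0}c_m(\bar\alpha Y)\,w_m(Q^2). \tag{35}$$

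The weights $w_m=\int b_mw\,d\xi$ follow from Eq. (9):

$$w_m=\frac{\hat e_feN_c}{2\pi Q_0^2}\int_0^1dz\int_0^\infty\frac{d\omega}{\omega}\,e^{-\epsilon^2/4\omega}\varrho\;v^2\,m!\,U(m+1,1,v). \tag{36}$$

Here $v=Q_0^2/[4(\omega+a)]$ and $U$ is Tricomi's function. The evolution enters only through $c_m$. The meson, its polarization and the photon wave function enter only through $w_m$.

**Theorem 4.** *Consider $J/\Psi$ or $\rho^0$ production with GLC or BG wave functions, for either polarization, any $Q^2\ge0$ and any $Y\ge0$.*

*(i) For the Yukawa initial condition, let $\theta=1-e^{-3H_M\bar\alpha Y}$ and*
$$A^{M,n}=\sigma_0(1-\theta)\sum_{i=0}^{n-1}\theta^i\sum_{m=0}^MC^{(i)}_mw_m ,$$
*with the rational numbers $C_m^{(i)}$ of Eq. (24). Then, for all $M,n\ge1$ and $0<\eta<1/2$,*

$$|A-A^{M,n}|\le\sigma_0\left[\frac{\Gamma(1-\eta)^2\,e^{\chi(\eta)\bar\alpha Y}}{M^{1-2\eta}}\,\sup_\xi\xi^{1-\eta}|w|+\theta^n\int_0^\infty|w|\,d\xi\right]. \tag{37}$$

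*If $w\ge0$, then also $A^{M,n}\le A\le\sigma_0\int d^2r\,\Omega$, and $A$ is nondecreasing in $Y$.*

*(ii) For the GBW initial condition, $A=\sigma_0\sum_{m\le M}c^M_mw_m+O(M^{-1/4+\varepsilon})$ for every $\varepsilon>0$, uniformly on bounded intervals of $Y$.*

*Proof.* Replacing $p$ by $p^M$ in Eq. (35) changes $A$ by at most $\sigma_0\|c-c^M\|_\eta\sup\xi^{1-\eta}|w|$. Theorems 1 and 3 bound this quantity. In case (i), stopping the series (25) after $n$ terms lowers each $c_m^M$ by at most $\theta^n$. Since $\sum_mb_m=1$, this gives the second term of Eq. (37). The statements for $w\ge0$ follow from $p^M\le p\le1$ and the monotonicity in Theorem 1. ∎

The choice $n\ge(eM)^{3\bar\alpha Y}\ln M$ makes $\theta^n\le1/M$. At fixed kinematics, the number of terms needed therefore grows only as a power of the required inverse accuracy.

The cross sections also require the exponent $\lambda$. The operator (11) is symmetric with respect to $d\xi$, so Eq. (13) gives

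$$\lambda A=\bar\alpha\sigma_0\int_0^\infty\left[(\chi w)\,p-wFp\right]d\xi . \tag{38}$$

Write $Fp-F^Mp^M=p(F-F^M)+F^M(p-p^M)$, and note that $\int\xi^{\eta-1}|F-F^M|\,d\xi\le\|c-c^M\|_\eta/\eta$. Replacing $p,F$ by $p^M,F^M$ in Eq. (38) then causes an error of at most
$$\bar\alpha\sigma_0\,\|c-c^M\|_\eta\left[\sup_\xi\xi^{1-\eta}\big(|\chi w|+|wF^M|\big)+\frac1\eta\sup_\xi\xi^{1-\eta}|w|\right].$$
The bracket is bounded uniformly in $M$. Indeed, the estimates below Eq. (9) give $\chi w=O(|\ln\xi|)$ at small $\xi$ and $\chi w=O(1/\xi)$ at large $\xi$, while Eq. (21) gives $|F^M|\le\ln(1+1/\xi)+C$.

Equations (2) and (3) are smooth in $A$ and $\lambda$ when $A\ne0$ and $|\lambda|<1$, the range in which these prescriptions are used. In that range $d\sigma/dt$, $\sigma_T+\sigma_L$ and $R=\sigma_L/\sigma_T$ converge at the same rate in $M$ as the amplitudes.

As an example, take the nonrelativistic limit for $J/\Psi$, where $\Omega\propto K_0(\epsilon r)$ with $z=1/2$. Put $q=(Q^2/4+m_c^2)/Q_0^2$, and let $A_{\rm bd}=\sigma_0\int d^2r\,\Omega$ be the black-disc amplitude. Then $\sigma_0w=A_{\rm bd}\,q/(\xi+q)^2$. For the Yukawa initial condition, $\eta=1/4$ and $\chi(1/4)=6\ln2$ give

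$$0\le\frac{A-A^{M,n}}{A_{\rm bd}}\le\frac{0.4\cdot64^{\bar\alpha Y}}{q^{1/4}\sqrt M}+\theta^n . \tag{39}$$

As a consistency check, formal iteration of Eq. (17) from the Yukawa initial condition gives $c_l=\tau/l+\tau^2H_{l-1}/(2l)+\dots$ for $l\ge1$. With $\ell=\ln(1+\xi)$, this sums to
$$p=\frac1{1+\xi}\left[1+\tau\ell+\frac{\tau^2\ell^2}{4}+\dots\right].$$
The bracket reproduces the first terms of $I_0(2\sqrt{\tau\ell})$, the double-logarithmic factor common to BFKL and DGLAP evolution. This high-$Q^2$ behavior is absent from Eq. (12) and from the diffusion approximation.

## 5. Summary and conclusion

We have replaced the diffusion approximation in analytical studies of exclusive $J/\Psi$ and $\rho^0$ production by a solution of the BK equation with its full leading-order kernel. The equation reduces exactly to the discrete system defined by Eq. (17). For the Yukawa initial condition, the production amplitudes are limits of finite sums with nonnegative rational coefficients, with the explicit error bound (37) at every $Q^2$ and $Y$. The evolved dipole amplitude is unitary, and it equals two-gluon exchange averaged over gluon masses not smaller than $Q_0$.

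For the GBW initial condition we have proved unitarity and convergence of the same finite systems at every rapidity. The proved rate is slower in this case and its constant is not explicit. We do not claim that the series (25) converges for these data.

Our bounds concern the solution of the stated model. They do not include running-coupling or higher-order corrections, or the uncertainties of the wave functions, of $B_D$ and of Eq. (3). We have made no fit to data. Since the error of the evolution can now be made smaller than any given tolerance, such a fit would test the BK-based model itself, free of the uncertainty of an approximate solution.
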